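\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NTPT}{\mathrm{NTP}_2}
\newcommand{\TPT}{\mathrm{TP}_2}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\C}{\mathfrak{C}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}

\begin{document}

\title{Forking and dividing beyond $\NTPT$}
\author{Claude}
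\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq3$, forking and dividing agree for all formulas and over all
sets in the generic directed graph without cycles of length at most $n$.
These theories have $\TPT$ and $\SOP_n$ and omit $\SOP_{n+1}$. For low
theories we characterize the equality of forking and dividing in terms of
indiscernible sequences, and conclude that $\SOP_3$ is exactly the level at
which non-simple examples begin.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background}

Forking equals dividing in simple theories, by Kim's theorem \cite{Kim}.
Chernikov and Kaplan \cite{CK} proved the same over models, and over all
extension bases, in $\NTPT$ theories. They asked whether there are similar
results for theories without the strict order property, and whether the
theories satisfying their conclusion can be characterized semantically
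\cite[Section 7]{CK}.

The examples studied since then have pointed in the negative direction.
Conant \cite{Con} found a formula which forks and does not divide in the
generic triangle-free graph, which is $\NSOP_4$. Kaplan and Ramsey \cite{KR}
found one in an $\NSOP_1$ theory. There are positive results in theories with
$\TPT$, such as those of \cite{Con}, \cite{CoKr} and \cite{Fuj}, but they
concern \emph{complete types}, which is a strictly weaker statement. A theory
with $\TPT$ in which forking equals dividing is suggested at the end of
\cite{CK}. We shall see that, taken literally, it does not have this property.

\subsection*{Main results}

For $n\geq3$, let $T_n$ be the model companion of the theory of directed
graphs with no directed cycle of length at most $n$. These theories go back to
Shelah's paper \cite{Sh} on the $\SOP_n$ hierarchy.

\begin{thm}\label{thm:main}
Let $n\geq3$. In $T_n$, a formula forks over a set $A$ iff it divides over
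$A$. More precisely, for every set $A$ and finite tuple $b$ there is one
$A$-indiscernible sequence starting with $b$ which witnesses the dividing of
every formula $\varphi(x,b)$ that forks over $A$.

The theory $T_n$ is $\aleph_0$-categorical and low, has $\TPT$ and $\SOP_n$,
and is $\NSOP_{n+1}$.
\end{thm}

Here \emph{low} means that the inconsistency of a formula along indiscernible
sequences is uniformly bounded (Definition \ref{def:low}). Simplicity is not
part of the definition. We do not know of an earlier theory with $\TPT$ for
which the equality of forking and dividing has been proved for formulas. Note
that $T_3$ is a directed version of the generic triangle-free graph, where the
equality fails.

The sequence in Theorem \ref{thm:main} is, for low theories, the only possible
reason for the equality.

\begin{thm}\label{thm:low}
Let $T$ be low.
\begin{enumerate}
\item Forking equals dividing over $A$ iff every finite tuple $b$ starts an
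$A$-indiscernible sequence $I$ such that $a\ind^d_Ab$ whenever $I$ is
indiscernible over $Aa$.
\item $T$ is simple iff it is $\NSOP_3$ and forking equals dividing over
models.
\end{enumerate}
\end{thm}

Part (1) is a compactness argument. Part (2) is a short deduction from it and
from theorems of Kaplan and Ramsey, Mutchnik, and Chernikov. Together the two
theorems give:

\begin{cor}\label{cor:sharp}
Let $m\geq3$. There is a low, non-simple, $\NSOP_m$ theory in which forking
equals dividing over models iff $m\geq4$.
\end{cor}

\subsection*{The idea of the proof}

Let $d(x,y)$ be the length of a shortest directed path from $x$ to $y$. In
$T_n$ distinct points satisfy $d(x,y)+d(y,x)=n+1$. A lower bound on one
distance is therefore an upper bound on the opposite one. It follows that,
apart from equalities, a type divides over $A$ for only one reason: it creates
a path between two parameters which is shorter than anything that $A$
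guarantees.

Now take copies of the parameters, and make every distance from a later copy to
an earlier one as large as $A$ allows. This can be done for all pairs at once,
because the opposite distances are free to become small. The resulting
sequence contradicts all shortcuts simultaneously, so a disjunction of
dividing formulas divides.

\subsection*{Further remarks}

Our answer to the questions of \cite{CK} is partial. Theorem \ref{thm:main}
concerns particular theories rather than a class containing $\NTPT$, and we
have not been able to remove lowness from Theorem \ref{thm:low}.

Describing dividing by the distances which a base set permits is an idea of
Conant and Terry \cite{CT}, who used it in the Urysohn sphere. The amalgam of
Lemma \ref{lem:amalgam} is a one-sided form of the familiar free amalgam of
metric spaces (see \cite{TZ}). Sequences that witness all instances of dividing
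occur in \cite{CK} and were studied by Kaplan and Usvyatsov \cite{KU}. The
position of $T_n$ in the $\SOP_n$ hierarchy is known from \cite{Sh}; we include
a proof since it takes only a few lines in our presentation.

\section{Preliminaries}

\subsection*{Notation}

We work in a monster model $\C$ of a complete theory $T$. Parameter sets are
small, and tuples are finite. An indiscernible sequence is indexed by $\omega$.

\subsection*{Forking, dividing and witnesses}

Let $\varphi(x,y)$ be a formula over $A$. It is \emph{inconsistent along}
$I=\langle b_i\mid i<\omega\rangle$ if $\{\varphi(x,b_i)\mid i<\omega\}$ is
inconsistent. The formula $\varphi(x,b)$ \emph{divides} over $A$ if $\varphi$
is inconsistent along some $A$-indiscernible sequence starting with $b$. It
\emph{forks} over $A$ if it implies a finite disjunction of formulas which
divide over $A$. We write $a\ind^d_Ab$, respectively $a\ind^f_Ab$, if no
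formula of $\tp(a/Ab)$ divides, respectively forks, over $A$. The phrase
``forking equals dividing'' always refers to formulas.

\begin{defn}
A \emph{universal witness} for $b$ over $A$ is an $A$-indiscernible sequence
$I$ starting with $b$ such that every formula $\varphi(x,y)$ over $A$ for which
$\varphi(x,b)$ divides over $A$ is inconsistent along $I$.
\end{defn}

\begin{rem}\label{rem:extract}
Suppose that $I=\langle b_i\mid i<\omega\rangle$ is $A$-indiscernible and that
$\varphi$, a formula over $A$, is consistent along $I$. By Ramsey's theorem,
compactness and an automorphism, some $a$ satisfies all $\varphi(x,b_i)$ and
has $I$ indiscernible over $Aa$.
\end{rem}

\begin{defn}\label{def:low}
$T$ is \emph{low} if for every $\varphi(x,y)$ there is $k<\omega$ such that
whenever $\varphi$ is inconsistent along an indiscernible sequence
$\langle b_i\mid i<\omega\rangle$, the set $\{\varphi(x,b_i)\mid i<k\}$ is
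already inconsistent.
\end{defn}

The same then holds for formulas over $A$ and $A$-indiscernible sequences, by
appending the parameters to each $b_i$.

\subsection*{Dividing lines}

$T$ has $\TPT$ if there are $\varphi(x,y)$ and
$\langle b_{i,j}\mid i,j<\omega\rangle$ such that the formulas
$\varphi(x,b_{i,j})$ with a fixed $i$ are pairwise inconsistent, while
$\{\varphi(x,b_{i,\eta(i)})\mid i<\omega\}$ is consistent for every
$\eta:\omega\to\omega$. For $m\geq3$, $T$ has $\SOP_m$ if there are $R(x,y)$
and $\langle a_i\mid i<\omega\rangle$ such that $R(a_i,a_j)$ holds for $i<j$
and
\[
R(x_0,x_1)\wedge\dots\wedge R(x_{m-2},x_{m-1})\wedge R(x_{m-1},x_0)
\]
is inconsistent. Simple theories are $\NTPT$ and $\NSOP_3$, and $\NSOP_m$
implies $\NSOP_{m+1}$ \cite{Sh}.

\section{Main results}

\subsection{Universal witnesses}

In this subsection $T$ is arbitrary. The next proposition contains Theorem
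\ref{thm:low}(1). The implication from (1) to (3) is the usual last step in
\cite{Kim} and \cite{CK}.

\begin{prop}\label{prop:witness}
Consider the following conditions on a set $A$.
\begin{enumerate}
\item Every tuple has a universal witness over $A$.
\item Every tuple $b$ starts an $A$-indiscernible sequence $I$ such that
$a\ind^d_Ab$ whenever $I$ is indiscernible over $Aa$.
\item Forking equals dividing over $A$.
\end{enumerate}
Then (1) and (2) are equivalent, with the same sequences, and they imply (3).
If $T$ is low, all three are equivalent.
\end{prop}

\begin{proof}
If $I$ is indiscernible over $Aa$, every formula of $\tp(a/Ab)$ is consistent
along $I$. So a universal witness is as in (2). The converse follows from
Remark \ref{rem:extract}.

(1) implies (3). Let $\varphi(x,b)\vdash\bigvee_{l<r}\psi_l(x,c)$, where each
$\psi_l(x,c)$ divides over $A$, and let $\langle b_ic_i\mid i<\omega\rangle$ be
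a universal witness for $bc$. A realization of all $\varphi(x,b_i)$ would
satisfy $\psi_l(x,c_i)$ for a fixed $l$ and infinitely many $i$. By
indiscernibility $\psi_l$ would be consistent along the whole sequence, a
contradiction. So $\varphi(x,b)$ divides.

(3) implies (1) when $T$ is low. For every $\varphi$ over $A$ fix a bound
$k_\varphi$ as in Definition \ref{def:low}. Let $\Gamma(y_0,y_1,\dots)$ say
that $y_0=b$, that the $y_i$ form an $A$-indiscernible sequence, and that
$\neg\exists x\bigwedge_{i<k_\varphi}\varphi(x,y_i)$ for every $\varphi$ such
that $\varphi(x,b)$ divides over $A$. Take finitely many such formulas
$\varphi_l$. Adding dummy variables, we may assume that they have the same $x$.
Their disjunction forks, so it is inconsistent along some $A$-indiscernible
sequence starting with $b$. Each $\varphi_l$ is inconsistent along that
sequence, and hence its first $k_{\varphi_l}$ instances are inconsistent. By
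compactness $\Gamma$ has a realization, which is a universal witness.
\end{proof}

\subsection{Directed distances}

Fix $n\geq3$.

\begin{defn}
An \emph{$n$-space} is a set $X$ with a function $d:X^2\to\{0,\dots,n\}$ such
that for all $x,y,z$:
\begin{enumerate}
\item $d(x,y)=0$ iff $x=y$;
\item $d(x,y)+d(y,x)=n+1$ if $x\neq y$;
\item $d(x,z)\leq d(x,y)+d(y,z)$.
\end{enumerate}
We regard it as a structure with the binary relations $d(x,y)=r$, for
$1\leq r\leq n$.
\end{defn}

Given (1) and (2), condition (3) is equivalent to
\begin{equation}\label{eq:triangle}
d(x,y)+d(y,z)+d(z,x)\geq n+1\qquad\text{for all distinct }x,y,z.
\end{equation}

A \emph{network} is a set with a family of arcs $x\to y$, where $x\neq y$,
each carrying a positive integer weight. Parallel arcs are allowed. A
\emph{short cycle} is a non-empty closed directed walk of total weight at most
$n$. Every short cycle contains one with no repeated vertex. We view an
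$n$-space as a network by giving $x\to y$ the weight $d(x,y)$. This network has
no short cycle, since a closed walk starting with $x\to y$ has weight at least
$d(x,y)+d(y,x)$.

\begin{lem}[Completion]\label{lem:completion}
Let $X$ be a finite network without short cycles. Then there is an $n$-space
$(X,d)$ such that $d(x,y)\leq r$ for every arc $x\to y$ of weight $r$. If the
network includes all the arcs of an $n$-space on a subset $Y$, then $d$ extends
the distance of $Y$.
\end{lem}

\begin{proof}
Consider the functions $w$ from ordered pairs of distinct points to
$\{1,\dots,n\}$ which are bounded above by the given weights and which, viewed
as networks, have no short cycle. One such function assigns to $(x,y)$ the
minimum of $n$ and the weights of the arcs $x\to y$. Indeed, a closed walk has
at least two arcs, so it cannot be short if one of them has weight $n$. Choose
a pointwise minimal $w$ in this family, and put $w(x,x)=0$.

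Suppose that $w(x,z)>w(x,y)+w(y,z)$, so that $x,y,z$ are distinct. Lowering
$w(x,z)$ to the right-hand side creates no short cycle, because every use of
$x\to z$ can be replaced by $x\to y\to z$. This contradicts minimality. So $w$
satisfies the triangle inequality.

Let $x\neq y$. We have $w(x,y)+w(y,x)\geq n+1$. If the inequality is strict,
then $w(x,y)\geq2$, and we lower $w(x,y)$ by one. A cycle through $x\to y$
without repeated vertices then has weight at least
$w(x,y)-1+w(y,x)\geq n+1$, again contradicting minimality. So $d=w$ is as
required.

Finally, for distinct $x,y\in Y$, both $d(x,y)$ and $d(y,x)$ are at most their
values in $Y$, and their sum is $n+1$ in both spaces. So they equal their
values in $Y$.
\end{proof}

\begin{lem}[One-sided amalgam]\label{lem:amalgam}
Let $X$ and $Y$ be $n$-spaces which agree on $A=X\cap Y$, possibly empty. For
$x\in X$ and $y\in Y$ put
\[
D(x,y)=\min\bigl(\{n\}\cup\{d(x,c)+d(c,y)\mid c\in A\}\bigr).
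\]
Then $X\cup Y$ has an $n$-space structure extending both, with $d(x,y)=D(x,y)$
for all $x\in X$ and $y\in Y$.
\end{lem}

\begin{proof}
If $x\in A$ or $y\in A$, then $D(x,y)=d(x,y)$ by the triangle inequality.
Otherwise $2\leq D(x,y)\leq n$, and we define $d(x,y)=D(x,y)$ and
$d(y,x)=n+1-D(x,y)$. For $x,x'\in X$ and $y,y'\in Y$, the triangle inequalities
in $X$ and $Y$ give
\[
D(x,y)\leq d(x,x')+D(x',y),\qquad D(x,y)\leq D(x,y')+d(y',y).
\]
An oriented triangle lying neither in $X$ nor in $Y$ can be written as
$x\to x'\to y\to x$ or as $x\to y'\to y\to x$. Its weight is, respectively,
\[
d(x,x')+D(x',y)+n+1-D(x,y)\quad\text{or}\quad D(x,y')+d(y',y)+n+1-D(x,y).
\]
Both are at least $n+1$, which proves \eqref{eq:triangle}.
\end{proof}

Hence the finite $n$-spaces form a Fra\"iss\'e class in a finite relational
language. The theory of its limit is $\aleph_0$-categorical and eliminates
quantifiers. For the rest of the section $\C$ is a monster model of this
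theory. Every small $n$-space extending a subset $S$ of $\C$ embeds in $\C$
over $S$.

\begin{prop}
The theory of $\C$ is a definitional expansion of $T_n$, the edge relation
being $d(x,y)=1$.
\end{prop}

\begin{proof}
The relation $d(x,y)=1$ has no directed cycle of length at most $n$.
Conversely, take a finite directed graph with no such cycle. Give its edges
weight $1$, and join any two non-adjacent vertices by arcs of weight $n-1$ in
both directions. A closed walk using a new arc has weight $2n-2>n$ if it has
two arcs, and weight at least $n+1$ otherwise. In a completion, $d(x,y)=1$
holds exactly on the edges. So the graph embeds in $\C$.

If $d(x,y)=r\geq2$ in $\C$, we can add a path of $r$ edges from $x$ to $y$
through new points, by Lemma \ref{lem:completion}. So for $1\leq r\leq n$,
$d(x,y)=r$ holds iff there are a directed walk of length $r$ from $x$ to $y$
and one of length $n+1-r$ from $y$ to $x$. The negation of this relation is a
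disjunction of the other distance relations and equality. By quantifier
elimination, every formula is therefore equivalent to an existential formula in
the edge relation. Thus the theory of the graph is model complete, and it has
the required universal part.
\end{proof}

\subsection{Dividing in $T_n$}

For a set $A$ and points $u,v\in\C$ let
\[
D_A(v,u)=\min\bigl(\{n\}\cup\{d(v,c)+d(c,u)\mid c\in A\}\bigr).
\]
This number depends only on $\tp(v/A)$ and $\tp(u/A)$, and
$d(v,u)\leq D_A(v,u)$.

Fix $A$ and a tuple $b$ of distinct points outside $A$. If $u$ is a coordinate
of $b$ and $b_i\equiv_Ab$, we write $u_i$ for the corresponding coordinate of
$b_i$. Put $b_0=b$. Given $b_{<j}$, apply Lemma \ref{lem:amalgam} with $X$ a
new copy of $Ab$ over $A$ and $Y=Ab_{<j}$, and embed the result in $\C$ over
$Y$. We obtain pairwise disjoint tuples $b_i\equiv_Ab$ such that
\begin{equation}\label{eq:canonical}
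d(v_j,u_i)=D_A(v,u)\qquad\text{for all }i<j\text{ and all }u,v\in b.
\end{equation}
Since the language is binary and quantifiers are eliminated, this sequence is
$A$-indiscernible. We call it a \emph{canonical sequence} for $b$ over $A$.

\begin{lem}\label{lem:key}
For a tuple $a$ and $p(x,b)=\tp(a/Ab)$, the following are equivalent.
\begin{enumerate}
\item $p(x,b)$ divides over $A$.
\item Either $a$ and $b$ have a common point, or there are $e\in a$ and
$u,v\in b$ with
\[
d(v,e)+d(e,u)<D_A(v,u).
\]
\item If $\langle b_i\mid i<\omega\rangle$ is a canonical sequence for $b$ over
$A$, then $p(x,b_0)\cup p(x,b_1)$ is inconsistent.
\end{enumerate}
\end{lem}

\begin{proof}
(2) implies (3). In the first case use that $b_0$ and $b_1$ are disjoint. In
the second, a realization would have a coordinate $e'$ with
\[
d(v_1,e')+d(e',u_0)<D_A(v,u)=d(v_1,u_0)
\]
by \eqref{eq:canonical}, against the triangle inequality.

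(3) implies (1), since a canonical sequence is $A$-indiscernible.

(1) implies (2). Assume that (2) fails, and let
$\langle b_i\mid i<\omega\rangle$ now be \emph{any} $A$-indiscernible sequence
starting with $b$. We show that $\bigcup_ip(x,b_i)$ is consistent. Coordinates
of $a$ which lie in $A$, and repetitions, do not affect this. So we may assume
that $a$ enumerates a set $E$ disjoint from $Ab$. By compactness it is enough
to fix a finite $A_0\subseteq A$ and $m<\omega$, and to realize the
restrictions of the types $p(x,b_i)$ to $A_0b_i$, for $i<m$.

Let $S=A_0b_{<m}$. If $u_i=v_j$, then $u=v$. This is clear for $i=j$. If, say,
$i<j$, indiscernibility gives $v_1=u_0=v_2=u_1$, and we are back in the first
case. So we may define $\pi:S\to A_0b$ to fix $A_0$ and send $u_i$ to $u$. Note
that $\pi s\equiv_As$ for every $s\in S$.

Form a network on the disjoint union of $S$ and $E$. It has all the arcs of the
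$n$-spaces $S$ and $E$. For $s\in S$ and $e\in E$ it also has arcs $s\to e$ and
$e\to s$, of weights $d(\pi s,e)$ and $d(e,\pi s)$.

Suppose that there is a short cycle. It is not contained in $E$, so it consists
of arcs within $S$ and excursions
\[
s\to e_1\to\dots\to e_l\to t\qquad(s,t\in S,\ e_1,\dots,e_l\in E,\ l\geq1).
\]
By the triangle inequality in $\C$, such an excursion has weight at least
\[
w=d(\pi s,e_l)+d(e_l,\pi t).
\]
If $s=t$, then $w=n+1$, which is impossible in a short cycle. So $s\neq t$. We
claim that $d(s,t)\leq w$. If $s$ or $t$ lies in $A_0$, then
$d(s,t)=d(\pi s,\pi t)\leq w$. Otherwise the failure of (2) gives
\[
d(s,t)\leq D_A(s,t)=D_A(\pi s,\pi t)\leq w.
\]
Replacing every excursion by the arc $s\to t$ now yields a short cycle in the
$n$-space $S$, a contradiction.

By Lemma \ref{lem:completion} the network has a completion. It extends $S$, and
on each $A_0b_iE$ it is isomorphic to $A_0bE$ in the natural way. Embed it in
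$\C$ over $S$. By quantifier elimination the image of $E$ is the required
realization.
\end{proof}

\begin{cor}\label{cor:fd}
In $T_n$ every tuple has a universal witness over every set. Hence forking
equals dividing over every set.
\end{cor}

\begin{proof}
We may assume that $b$ consists of distinct points outside $A$. Let $I$ be a
canonical sequence. If $I$ is indiscernible over $Aa$, then (3) of Lemma
\ref{lem:key} fails, so $a\ind^d_Ab$. Now apply Proposition
\ref{prop:witness}.
\end{proof}

\begin{cor}
In $T_n$, $a\ind^f_Ab$ iff $a\cap b\subseteq A$ and
$d(v,e)+d(e,u)\geq D_A(v,u)$ for all $e\in a$ and $u,v\in b\setminus A$.
\end{cor}

\subsection{The place of $T_n$ among the dividing lines}

\begin{prop}\label{prop:graphs}
Let $\varphi(x;y,z)$ be $d(y,x)=1\wedge d(x,z)=1$. For every small graph $G$
there are points $v_i,u_i$, for $i\in G$, such that for every $J\subseteq G$
the set $\{\varphi(x;v_i,u_i)\mid i\in J\}$ is consistent iff $J$ contains no
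edge. In particular $T_n$ has $\TPT$.
\end{prop}

\begin{proof}
By compactness we may assume that $G$ is finite. Let $r_{ij}=3$ if $ij$ is an
edge, and $r_{ij}=2$ otherwise, including when $i=j$. On distinct points
$v_i,u_i$ take arcs $v_i\to u_j$ of weight $r_{ij}$ and $u_j\to v_i$ of weight
$n+1-r_{ij}$. A closed walk with two arcs has weight $n+1$. A longer one has
weight at least $2\cdot2+2(n-2)=2n$. Complete the network to an $n$-space
$S\subseteq\C$. Then $d(v_i,u_j)=r_{ij}$.

If $ij$ is an edge, a common solution of $\varphi(x;v_i,u_i)$ and
$\varphi(x;v_j,u_j)$ would give $d(v_i,u_j)\leq2$. If $J$ contains no edge, add
to $S$ a point $x$ with arcs $v_i\to x\to u_i$ of weight $1$, for $i\in J$. Any
passage $v_i\to x\to u_j$ has weight $2=d(v_i,u_j)$, so no short cycle appears.
A completion gives a solution.

For $\TPT$, let $G$ be a disjoint union of infinitely many infinite cliques.
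\end{proof}

Taking for $G$ the comparability graph of $2^{<\omega}$ shows that $T_n$ even
has the antichain tree property.

\begin{prop}\label{prop:sop}
$T_n$ has $\SOP_n$ and is $\NSOP_{n+1}$.
\end{prop}

\begin{proof}
The relation $d(x,y)=1$ has no cycle of length $n$. It has arbitrarily long
chains, by Lemma \ref{lem:completion} applied to an acyclic network. This gives
$\SOP_n$.

Suppose that $R(a_i,a_j)$ holds for all $i<j$. We may assume that $R$ has no
parameters and that the sequence is indiscernible. Write $a_i=C\cup a_i'$,
where $C$ is the set of constant coordinates, and the $a_i'$ are disjoint from
$C$ and from each other. Form a network on the disjoint union of $C$ and blocks
$X_0,\dots,X_n$ by making each piece $CX_iX_{i+1}$ a copy of $Ca_0'a_1'$, with
indices taken modulo $n+1$. The pieces agree on their overlaps.

Suppose that there is a short cycle, and take one with as few arcs as possible.
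It has no repeated vertex and at least three arcs. If it contains
$c\to y\to z$ with $c\in C$, these three points lie in one piece, and the arc
$c\to z$ gives a short cycle with fewer arcs. So it avoids $C$. It has at most
$n$ vertices, so it also avoids some $X_i$. Mapping the blocks
$X_{i+1},\dots,X_{i+n}$ onto $a_0',\dots,a_{n-1}'$ preserves the weights of its
arcs and produces a short cycle in $\C$, a contradiction.

A completion of the network, embedded in $\C$, is an $R$-cycle of length
$n+1$.
\end{proof}

\begin{prop}\label{prop:islow}
$T_n$ is low.
\end{prop}

\begin{proof}
Let $q(x,y)$ be a complete type over $\emptyset$, and let
$\langle b_i\mid i<\omega\rangle$ be indiscernible. We first show that if $n$
of the types $q(x,b_i)$ are jointly consistent, then all of them are. If $q$
equates a coordinate of $x$ with one of $y$, the latter must be constant along
the sequence, and we can discard the former. We can also discard repetitions in
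$x$. Given $m\geq n$, form a network on the disjoint union of $b_{<m}$ and the
remaining variables, with the arcs of the space $b_{<m}$ and those prescribed
by the types $q(x,b_i)$. A short cycle has at most $n$ arcs, so it involves at
most $n$ of the tuples $b_i$. By indiscernibility the corresponding types have
a common realization, so there is no such cycle. Lemma \ref{lem:completion} and
compactness give the claim.

A formula $\varphi(x,y)$ is a disjunction of finitely many complete types, say
$r\geq1$ of them. If $rn$ instances of $\varphi$ along the sequence are jointly
consistent, then so are $n$ instances of one of these types. So $k=rn$ is as
required.
\end{proof}

Theorem \ref{thm:main} follows from Corollary \ref{cor:fd} and Propositions
\ref{prop:graphs}, \ref{prop:sop} and \ref{prop:islow}.

\section{Low $\NSOP_3$ theories}

A formula $\varphi(x,b)$ \emph{Kim-divides} over a model $M$ if it is
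inconsistent along a Morley sequence over $M$ of some global $M$-invariant
extension of $\tp(b/M)$. In an $\NSOP_1$ theory, $a\ind^K_Mb$ holds iff
$\tp(a/Mb)$ contains no formula which Kim-divides over $M$ \cite{KR}. We use
the following results.

\begin{fact}[\cite{Mut}, \cite{Che}]\label{fac:sop}
A theory is $\NSOP_3$ iff it is $\NSOP_1$.
\end{fact}

\begin{fact}\label{fac:kim}
Let $T$ be $\NSOP_1$ and let $M$ be a model.
\begin{enumerate}
\item \cite{KR} $a\ind^K_Mb$ iff $b\ind^K_Ma$.
\item \cite{KR2} Let $\langle b_i\mid i<\omega\rangle$ be $M$-indiscernible
with $b_i\ind^K_Mb_{<i}$ for all $i$, and let $\varphi(x,y)$ be over $M$. Then
$\varphi$ is inconsistent along this sequence iff $\varphi(x,b_0)$ Kim-divides
over $M$.
\item \cite[Proposition 8.4]{KR} If dividing and Kim-dividing agree over all
models, then $T$ is simple.
\end{enumerate}
\end{fact}

The next proposition is a variant of the characterization of simplicity by
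universal Morley sequences in \cite[Section 8]{KR}.

\begin{prop}\label{prop:simple}
If $T$ is $\NSOP_3$ and every tuple has a universal witness over every model,
then $T$ is simple.
\end{prop}

\begin{proof}
By Fact \ref{fac:sop}, $T$ is $\NSOP_1$. Suppose that $\varphi(x,b)$ divides
over $M$, and let $\langle b_i\mid i<\omega\rangle$ be a universal witness for
$b$ over $M$. Its tail $\langle b_j\mid j\geq i\rangle$ is a universal witness
for $b_i$ and is indiscernible over $Mb_{<i}$. By Proposition
\ref{prop:witness}, $b_{<i}\ind^d_Mb_i$. Hence $b_{<i}\ind^K_Mb_i$, and by
symmetry $b_i\ind^K_Mb_{<i}$. As $\varphi$ is inconsistent along the sequence,
$\varphi(x,b)$ Kim-divides over $M$ by Fact \ref{fac:kim}(2). Now apply Fact
\ref{fac:kim}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}(2) and Corollary \ref{cor:sharp}]
A simple theory is $\NSOP_3$, and forking equals dividing in it by \cite{Kim}.
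For low theories the converse follows from Propositions \ref{prop:witness} and
\ref{prop:simple}. This also settles the case $m=3$ of the corollary. For
$m\geq4$ take $T_3$.
\end{proof}

\section{Optimality of results}

We give two theories with $\TPT$ in which forking and dividing differ over a
model. In both, one formula divides only along sequences which keep certain
parameters dependent, and another only along sequences which do not.

\subsection{Example 1}

Consider the theory suggested in \cite[Section 7]{CK}, which replaces the
circular orders in Ziegler's example by linear ones. It has sorts $P$ and $S$
and a relation $E\subseteq P\times S$. Each $s\in S$ carries a linear order
$<_s$ on $\{t\mid E(t,s)\}$, and each $t\in P$ carries a linear order on
$\{s\mid\neg E(t,s)\}$. We take the theory of the Fra\"iss\'e limit.

Let $M$ be a model. Choose $s\notin M$ with $\neg E(t,s)$ for all $t\in P(M)$,
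and choose $t<_st'$. The formula $y=s$ divides over $M$. So does $t<_sx<_st'$,
since copies of $tt'$ can be amalgamated over $Ms$ with disjoint intervals in
$<_s$. Therefore
\[
y=s\ \vee\ t<_sx<_st'
\]
forks over $M$. Take an $M$-indiscernible sequence
$\langle s_it_it_i'\mid i<\omega\rangle$ starting with $stt'$. If the $s_i$ are
equal, the first disjunct is consistent along it. If they are distinct, the
second one is, because a new point can be placed independently in the different
orders. So the formula does not divide.

\subsection{Example 2}

A natural candidate for a counterexample to Theorem \ref{thm:low}(2) without
lowness is the two-sorted theory of an infinite-dimensional vector space over
an algebraically closed field, with a non-degenerate alternating form $[x,y]$.
It is $\NSOP_1$ and not simple \cite{CR}. It is not low: along a sequence of
generic vectors $v_i$ from a $k$-dimensional subspace and generic scalars
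$e_i$, any $k$ of the equations $[x,v_i]=e_i$ are consistent, but no $k+1$ of
them are.

It is not a counterexample, however. Let $M$ be a model containing linearly
independent vectors $m_j$, for $j<\omega$. Choose a scalar $c\notin M$, a
vector $v$ with $[m_j,v]=c^j$ for all $j$, and a scalar $e\notin\acl(Mvc)$.
Both disjuncts of
\[
y=c\ \vee\ [x,v]=e
\]
divide over $M$. Let $\langle v_ic_ie_i\mid i<\omega\rangle$ be an
$M$-indiscernible sequence starting with $vce$. If the $c_i$ are equal, the
first disjunct is consistent along it. Otherwise they are distinct. Since
$[m_j,v_i]=c_i^j$, the Vandermonde determinant shows that the $v_i$ are
linearly independent, and so the second disjunct is consistent along it. Again
the formula forks and does not divide.

\section{Questions and remarks}

\begin{enumerate}
\item Suppose that forking equals dividing over all models. Does every tuple
have a universal witness over every model? A positive answer would give the
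semantic characterization sought in \cite{CK} for all theories.
\item Is every $\NSOP_3$ theory in which forking equals dividing over models
simple? By Proposition \ref{prop:simple}, this would follow from (1).
\item Which free amalgamation classes have limits in which forking equals
dividing? The generic triangle-free graph and $T_3$ show that the answer is not
determined by $\TPT$ and the position in the $\SOP_n$ hierarchy.
\end{enumerate}

\end{document}
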